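\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathscr E}
\newcommand{\tr}{\mathsf T}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\title[Ehrhart coefficients as Hecke eigenfunctions]{A short proof that Ehrhart coefficients are symplectic Hecke eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alfes, Maglione and Voll proved that the Ehrhart coefficients of lattice polytopes in $\R^{2n}$ are symplectic Hecke eigenfunctions. They determined the Satake parameters, and showed that the eigenvalues are integer polynomials in the prime and obey a reflection law. We give a short proof of the whole theorem. Triangular coset representatives have a common eigenvector, and every vector can be moved onto its line. Hence a Hecke operator acts on lattice point counts as a sum of dilations, and the resulting eigenvalue equals the specialised Satake transform term by term. For the standard generators, the eigenvalues are then found by interpolating a polynomial of degree at most two.
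\end{abstract}

\maketitle

\section{Introduction}

\subsection{Definitions}
Fix $n\ge 1$ and a prime $p$. Let $L=\Z_p^{2n}\subset V=\Q_p^{2n}$ (column vectors), with standard basis $e_1,\dots,e_n,f_1,\dots,f_n$. Let $\langle\,,\rangle$ be the alternating form with Gram matrix
$\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$,
and let $\Gamma=\GSp_{2n}(\Z_p)$.

By a \emph{Hecke operator} we mean a double coset $T=\Gamma h\Gamma$ with $h\in\GSp_{2n}(\Q_p)\cap\Mat_{2n}(\Z_p)$. Its elements multiply the form by $p^r$ times a unit, for some $r=r(T)\ge0$. The standard generators of the Hecke ring are
\begin{align*}
T_{n,0}&=\Gamma\diag(I_n,\,pI_n)\,\Gamma &&(r=1),\\
T_{n,k}&=\Gamma\diag(I_{n-k},\,pI_k,\,p^2I_{n-k},\,pI_k)\,\Gamma &&(1\le k\le n,\ r=2).
\end{align*}

\emph{The Satake map.}
By the Iwasawa decomposition, $T$ is a finite disjoint union $\bigsqcup_{g\in R}\Gamma g$ with representatives of the form
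\begin{equation}\label{eq:reps}
g=\begin{pmatrix}p^rD^{-\tr}&B\\0&D\end{pmatrix},
\qquad
D=\begin{pmatrix}p^{d_1(g)}&&*\\&\ddots&\\0&&p^{d_n(g)}\end{pmatrix}.
\end{equation}
The Satake map in Andrianov's normalisation (\cite[\S3.3]{An}, \cite[Ch.~3, \S3]{AZ}) is defined by
\begin{equation}\label{eq:satake}
\Omega(T)(x_0,\dots,x_n)=\sum_{g\in R}x_0^{\,r}\prod_{i=1}^n\bigl(x_ip^{-i}\bigr)^{d_i(g)}.
\end{equation}
This is the map used in \cite{AMV}, where it is specified by its classical values on the generators. The appendix checks that the two descriptions agree.

\emph{The action on polytopes.}
Each coset $\Gamma g\subseteq T$ contains a matrix $M_g\in\Mat_{2n}(\Z)$ of determinant $p^{rn}$.\footnote{The $\Z$-lattice $\{x\in\Z[1/p]^{2n}:gx\in L\}$ is unimodular for $p^r\langle\,,\rangle$. Take a symplectic basis of it as the columns of $M_g^{-1}$.}
For a $\GL_{2n}(\Z)$-invariant function $\varphi$ on lattice polytopes $P\subset\R^{2n}$, one sets
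\[
(T\varphi)(P)=\sum_{g\in R}\varphi(M_gP).
\]
The \emph{Ehrhart coefficients} \cite{Eh} are the functions $\E_0,\dots,\E_{2n}$ defined by
\[
\#(tP\cap\Z^{2n})=\sum_{\ell=0}^{2n}\E_\ell(P)\,t^\ell\qquad(t=1,2,\dots).
\]

\subsection{The theorem}
The following is the main theorem of Alfes, Maglione and Voll \cite[Theorem~A]{AMV}.

\begin{thmA}
Let $0\le k\le n$ and $0\le\ell\le 2n$. There are polynomials $\Phi_{n,k,\ell}\in\Z[Y]$ with the following properties.
\begin{enumerate}
\item[(i)] For all primes $p$, \ $T_{n,k}\,\E_\ell=\Phi_{n,k,\ell}(p)\,\E_\ell$.
\item[(ii)] For all primes $p$, \ $\Phi_{n,k,\ell}(p)=\Omega(T_{n,k})(p^\ell,p,p^2,\dots,p^{n-1},p^{n-\ell})$.
\item[(iii)] The ratio $\Phi_{n,k,2n-\ell}/\Phi_{n,k,\ell}$ is $Y^{n-\ell}$ if $k=0$, and $Y^{2(n-\ell)}$ if $k\ge1$.
\end{enumerate}
\end{thmA}

\subsection{Previous work}
Gunnells and Rodriguez Villegas \cite{GRV} proved the analogue for general linear groups, by counting how many superlattices contain a given point. The symplectic eigenfunction property and the parameters were announced in \cite{AMV0}.

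The only proof of Theorem~A that we know of is in \cite[\S\S3.1--3.3]{AMV}. It computes the two sides of (ii) separately. The eigenvalue is found by the method of \cite{GRV}, using Krieg's formulae for the number of cosets in $T_{n,k}$ \cite{Kr} and Birkhoff's count of subgroups of abelian $p$-groups. The Satake side is the longer part. It is first evaluated at $\ell=0$, using the formula for the number of symmetric matrices of given rank and the $q$-binomial theorem. One then passes from $\ell-1$ to $\ell$ by an identity of differences, which rests on a theorem of Maglione and Voll \cite{MV} enumerating extensions of lattices.

\subsection{What is new}
Our contribution is the proof. Its main step is Lemma~\ref{lem:key}, which shows that the eigenvalue and the specialised Satake transform are the same sum over cosets. Neither has to be evaluated in order to compare them, and all double cosets are treated at once (Section~\ref{sec:eigen}). Polynomiality and the reflection law then come from determining one polynomial of degree at most two (Section~\ref{sec:poly}).

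None of the enumerative results listed above is used, and Krieg's formulae come out as a by-product. We also do not use that $\Omega$ is multiplicative or that its image is invariant under the Weyl group.

Three ideas are borrowed. Counting the lattices through a point is from \cite{GRV}. The double count in Section~\ref{sec:poly} is a version of the one in \cite[Lemma~3.3]{AMV}; there the number of cosets is an input, and here it is the output. Evaluating a $\Gamma$-invariant function on triangular representatives is the classical way to find Hecke eigenvalues of principal series and Eisenstein series (see \cite{Sa}), and an analogy between Ehrhart coefficients and Eisenstein series was already suggested in \cite{GRV}.

\subsection{Two textbook facts}
Beyond the definitions, we use only the following. Section~\ref{sec:eigen} needs only the first.

\begin{enumerate}
\item[(F1)] \emph{Symplectic bases.} In a $\Z_p$-lattice with a unimodular alternating form $\beta$, any $u,v$ with $\beta(u,v)=1$ span an orthogonal direct summand; the projection onto it is $x\mapsto\beta(x,v)u-\beta(x,u)v$. By induction, every primitive vector belongs to a symplectic basis. In particular, $\Gamma$ is transitive on $L\setminus pL$.

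\item[(F2)] \emph{Symplectic elementary divisors} (the Cartan decomposition; see \cite{Sa} and \cite[Ch.~3, \S3]{AZ}). Every Hecke operator contains a matrix
\[
\diag(p^{a_1},\dots,p^{a_n},p^{r-a_1},\dots,p^{r-a_n}),\qquad 0\le a_1\le\dots\le a_n\le r/2 .
\]
In particular, $\Gamma g\Gamma$ is determined by the isomorphism type of the finite group $g^{-1}L/L$.
\end{enumerate}

\section{Eigenfunctions and their Satake parameters}\label{sec:eigen}

Let $T=\bigsqcup_{g\in R}\Gamma g$ be any Hecke operator, with representatives as in \eqref{eq:reps}. Since $D^{-\tr}$ is lower triangular, $e_n$ is an eigenvector of every $g\in R$:
\begin{equation}\label{eq:eigenvector}
g\,e_n=p^{m(g)}e_n,\qquad m(g):=r-d_n(g).
\end{equation}
As $g$ is integral, $0\le m(g)\le r$. Put
\[
F_T(X)=\sum_{g\in R}X^{m(g)}.
\]

\begin{lem}\label{lem:key}
For every $x\in V$,
\begin{equation}\label{eq:key}
\#\{g\in R: gx\in L\}=\#\{g\in R: p^{m(g)}x\in L\}.
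\end{equation}
\end{lem}

\begin{proof}
Neither side changes when $x$ is replaced by $\gamma x$ with $\gamma\in\Gamma$. On the right this is because $\gamma L=L$. On the left, the condition $gx\in L$ depends only on the coset $\Gamma g$, and right multiplication by $\gamma$ permutes the cosets in $T$. By (F1) we may therefore assume that $x\in\Q_pe_n$. Then $gx=p^{m(g)}x$ for every $g\in R$, by \eqref{eq:eigenvector}.
\end{proof}

\begin{thm}\label{thm:eigen}
For every Hecke operator $T$ and every $0\le\ell\le2n$,
\[
T\E_\ell=F_T(p^\ell)\,\E_\ell
\qquad\text{and}\qquad
F_T(p^\ell)=\Omega(T)(p^\ell,p,p^2,\dots,p^{n-1},p^{n-\ell}).
\]
\end{thm}

\begin{proof}
We have $M_g\in\Gamma g\cap\GL_{2n}(\Z[1/p])$ and $\Z[1/p]\cap\Z_p=\Z$. So a point $x\in\R^{2n}$ satisfies $M_gx\in\Z^{2n}$ if and only if $x\in\Z[1/p]^{2n}$ and $gx\in L$. The same holds with the scalar $p^{m(g)}$ in place of $M_g$ and $g$. Summing \eqref{eq:key} over $x\in tP\cap\Z[1/p]^{2n}$ (only finitely many terms are nonzero) therefore gives
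\[
\sum_{g\in R}\#\bigl(tM_gP\cap\Z^{2n}\bigr)=\sum_{g\in R}\#\bigl(p^{m(g)}tP\cap\Z^{2n}\bigr).
\]
Comparing coefficients of $t^\ell$ proves the first equation.

At the stated parameters, $x_0=p^\ell$, $x_ip^{-i}=1$ for $1\le i<n$, and $x_np^{-n}=p^{-\ell}$. So the term of $g$ in \eqref{eq:satake} is $p^{\ell r-\ell d_n(g)}=p^{\ell m(g)}$. This proves the second equation.
\end{proof}

\section{Polynomiality and the reflection law}\label{sec:poly}

It remains to compute $F_T$ for the generators. Define polynomials in $\Z[Y]$ by
\[
\Delta_{n,0}=\prod_{j=1}^n(1+Y^j),\qquad
\Delta_{n,k}=Y^{\binom{n-k+1}{2}}\binom{n}{k}_{\!Y}\prod_{j=k+1}^n(1+Y^j)\quad(1\le k\le n),
\]
where $\binom nk_Y=\prod_{j=k+1}^n\frac{Y^j-1}{Y^{j-k}-1}$ is the Gaussian binomial coefficient. Set $\Delta_{0,0}=1$ and $\Delta_{n-1,n}=0$.

\begin{prop}\label{prop:F}
We have
\[
F_{T_{n,k}}(X)=
\begin{cases}
\Delta_{n-1,0}(p)\,(X+p^n)&\text{if }k=0,\\[2pt]
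\Delta_{n,k}(p)\,X+\Delta_{n-1,k}(p)\,(X-1)(X-p^{2n})&\text{if }1\le k\le n.
\end{cases}
\]
\end{prop}

\begin{proof}
Fix $k$, and hence $r\in\{1,2\}$. For $n\ge k$, let $\mathcal L_n$ be the set of lattices $\Lambda$ with $L\subseteq\Lambda\subset V$ on which $p^r\langle\,,\rangle$ is unimodular and for which
\begin{equation}\label{eq:type}
\Lambda/L\cong(\Z/p)^{2k}\oplus(\Z/p^r)^{n-k}.
\end{equation}
This group has order $p^{rn}$. By (F1) and (F2), the map $\Gamma g\mapsto g^{-1}L$ is a bijection from the cosets in $T_{n,k}$ onto $\mathcal L_n$. Put $N_n=\#\mathcal L_n$ and $F=F_{T_{n,k}}$, so that $F(1)=N_n$.

If $n=k\ge1$, then $T_{n,n}$ is the single coset of $pI_{2n}$. So $N_k=1$, and $F=X$ as claimed. If $k=0$, then $N_0=1$ as well, the space being zero. From now on let $n>k$.

\smallskip
\emph{Step 1: the coefficient of $X^r$ in $F$ is $N_{n-1}$.}
By \eqref{eq:eigenvector}, this coefficient counts the $\Lambda\in\mathcal L_n$ that contain $p^{-r}e_n$. Such a lattice also contains $f_n$, and $p^r\langle p^{-r}e_n,f_n\rangle=1$. By (F1),
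\[
\Lambda=\Z_p\,p^{-r}e_n\oplus\Z_pf_n\oplus\Lambda',\qquad \Lambda'=\Lambda\cap\{e_n,f_n\}^\perp .
\]
The first two summands contribute exactly one factor $\Z/p^r$ to $\Lambda/L$. So $\Lambda'\in\mathcal L_{n-1}$. Conversely, each $\Lambda'\in\mathcal L_{n-1}$ gives such a $\Lambda$ by the same formula.

\smallskip
\emph{Step 2: $N_n=\Delta_{n,k}(p)$.}
Count the pairs $(\Lambda,x)$ with $\Lambda\in\mathcal L_n$ and $x\in\Lambda/L$ of order exactly $p^r$. The group \eqref{eq:type} has $p^{rn}(1-p^{k-n})$ elements of this order. The group $V/L$ has $p^{2rn}(1-p^{-2n})$ of them, and by Lemma~\ref{lem:key} and Step~1 each lies in $\Lambda/L$ for exactly $N_{n-1}$ lattices $\Lambda$. Hence
\[
\frac{N_n}{N_{n-1}}=p^{rn}\,\frac{1-p^{-2n}}{1-p^{k-n}}=
\begin{cases}
1+p^n&\text{if }k=0,\\[2pt]
p^{n-k}\,\dfrac{p^n-1}{p^{n-k}-1}\,(1+p^n)&\text{if }k\ge1.
\end{cases}
\]
Multiplying these ratios, starting from $N_k=1$, gives $N_n=\Delta_{n,k}(p)$.

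\smallskip
\emph{Step 3: interpolation.}
If $k=0$, then $F$ is linear, so
\[
F(X)=N_n+N_{n-1}(X-1)=N_{n-1}(X+p^n).
\]
If $k\ge1$, summing \eqref{eq:key} over $x\in V/L$ gives $p^{2n}N_n=F(p^{2n})$. Thus the quadratic polynomial $F(X)-N_nX$ vanishes at $1$ and at $p^{2n}$. Its leading coefficient is $N_{n-1}$, so it equals $N_{n-1}(X-1)(X-p^{2n})$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For $0\le\ell\le2n$, define elements of $\Z[Y]$ by
\begin{equation}\label{eq:Phi}
\Phi_{n,k,\ell}=
\begin{cases}
(Y^\ell+Y^n)\,\Delta_{n-1,0}&\text{if }k=0,\\[2pt]
Y^\ell\,\bigl[\Delta_{n,k}-(Y^\ell-1)(Y^{2n-\ell}-1)\,\Delta_{n-1,k}\bigr]&\text{if }1\le k\le n.
\end{cases}
\end{equation}
By Proposition~\ref{prop:F}, $\Phi_{n,k,\ell}(p)=F_{T_{n,k}}(p^\ell)$ for every prime $p$. This number is positive, so $\Phi_{n,k,\ell}\neq0$. Theorem~\ref{thm:eigen} now gives (i) and (ii).

For $k=0$, (iii) holds because $Y^{2n-\ell}+Y^n=Y^{n-\ell}(Y^\ell+Y^n)$. For $k\ge1$, it holds because the square bracket in \eqref{eq:Phi} is unchanged by $\ell\mapsto2n-\ell$.
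\end{proof}

\section{Remarks}

(a) The polynomials \eqref{eq:Phi} are those of \cite[Definition~3.4]{AMV}. For $k\ge1$, substitute $\Delta_{n-1,k}=\Delta_{n,k}\,(1-Y^{k-n})/(Y^{2n}-1)$ to get the seven-term expression given there. For example,
\[
\Phi_{2,1,1}=Y\bigl[Y(1+Y)(1+Y^2)-(Y-1)(Y^3-1)\bigr]=2Y^4+Y^3+2Y^2-Y.
\]

(b) Lemma~\ref{lem:key}, Proposition~\ref{prop:F} and the second equation of Theorem~\ref{thm:eigen} do not involve polytopes. Their proofs work over any compact discrete valuation ring, with $p$ read as a uniformiser in matrices and lattices, and as the residue cardinality in counts and parameters. That second equation also holds for every $\ell\in\Z$. So we obtain (ii) in the greater generality of \cite[Theorem~3.6]{AMV}, with \eqref{eq:Phi} read as a Laurent polynomial.

\appendix
\section{The normalisation of the Satake map}

In \cite[Definition~2.3]{AMV}, Andrianov's map is specified by the formulae
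\begin{equation}\label{eq:gens}
\Omega(T_{n,0})=x_0\prod_{i=1}^n(1+x_i),\qquad
\Omega(T_{n,k})=x_0^2\sum_{a=k}^n\sum_{b=0}^{n-a}p^{b(a+b+1)}\,s_{a,a-k}\;\omega_{a,b}\quad(k\ge1).
\end{equation}
Here $s_{a,j}$ is the number of symmetric $a\times a$ matrices of rank $j$ over $\F_p$. The polynomial $\omega_{a,b}$ is the sum of $\prod_i(x_ip^{-i})^{d_i}$ over the sublattices of $\Z_p^n$ with quotient $(\Z/p)^a\oplus(\Z/p^2)^b$. Each such lattice is written as the row span of an upper triangular Hermite normal form $D$ with diagonal $p^{d_1},\dots,p^{d_n}$.

These formulae are classical, and we did not use them above. For a reader who takes them as the definition, we recall why they agree with \eqref{eq:satake}.

Each coset has a representative \eqref{eq:reps} with $D$ in Hermite normal form, and this $D$ is unique. A matrix of that shape is a similitude exactly when $S=BD^{-1}$ is symmetric. Two such matrices with the same $D$ lie in the same coset exactly when their matrices $S$ differ by an integral matrix. So, for integral $D$ with $p^rD^{-1}$ integral, the integral cosets with block $D$ correspond to the symmetric matrices $S$ over $\Q_p/\Z_p$ with $SD=0$. To count those lying in a given double coset, we may multiply on both sides by elements $\diag(U^{-\tr},U)$ of $\Gamma$, and so assume that $D$ is diagonal.

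Let $r=2$ and $D=\diag(I_{n-a-b},\,pI_a,\,p^2I_b)$. The cosets are represented by
\[
B=SD=\begin{pmatrix}0&0&0\\0&B_1&pB_2\\0&B_2^{\tr}&B_3\end{pmatrix},
\]
with $B_1$ symmetric modulo $p$, $B_2$ arbitrary modulo $p$, and $B_3$ symmetric modulo $p^2$. Modulo $p$, the matrix $g$ has rank $n-a+\rk B_1$. By (F2), $g\in T_{n,k}$ exactly when this rank is $n-k$. There are thus $s_{a,a-k}\,p^{ab}\,p^{b(b+1)}$ cosets in $T_{n,k}$ with block $D$. This gives the second formula in \eqref{eq:gens}.

Let $r=1$. All cosets lie in $T_{n,0}$, and a block $D$ with $a$ elementary divisors equal to $p$ admits $p^{a(a+1)/2}$ matrices $S$. Consider the Hermite forms $D$ with $pD^{-1}$ integral whose diagonal entries equal $p$ precisely at the positions in a set $A$ of size $a$. They have one free entry modulo $p$ for each pair $i<j$ with $i\notin A$ and $j\in A$, and all their other off-diagonal entries vanish. There are $\sum_{j\in A}j-a(a+1)/2$ such pairs. So $A$ contributes $x_0\prod_{j\in A}x_j$ to \eqref{eq:satake}, and summing over $A$ gives the first formula in \eqref{eq:gens}.

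\end{document}
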